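\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{mainthm}{Theorem}
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}[lem]{Proposition}
\newtheorem{cor}[lem]{Corollary}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\A}{\mathrm{A}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\done}{\hfill$\blacksquare$\medskip}

\begin{document}

\begin{center}
{\Large Reverse Brunn--Minkowski Inequalities\\[0.1cm] and Schneider's Projection Problem}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{quote}
\footnotesize {\bf Abstract.} A sharp reverse Brunn--Minkowski inequality is proved for the parallel hyperplane sections of a zonoid, in all dimensions and for all intrinsic volumes. It fails in codimension two for general zonoids, but remains true there for cubes. Equivalently, Schneider's conjectured upper bound for the volume of the projection body holds for all $n$-dimensional zonotopes with $n+2$ generators. Schneider's functional is also shown to be submultiplicative when centrally symmetric bodies are added along a common line. The conjecture for arbitrary zonoids is not settled.
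\end{quote}

\section{Introduction}

Cut a convex body $K\subseteq\R^n$ by the translates of a $k$-dimensional subspace $E$, and let $\A_EK$ be the Minkowski average of the sections $K_x$. The Brunn--Minkowski inequality gives
\[V_k(\A_EK)\geq\big(\E\,V_k(K_x)^{1/k}\big)^k,\]
where $\E$ is the mean over $x$ in the projection $K|E^\perp$. This article studies the reverse inequality
\begin{equation}\label{reverse}
V_k(\A_EK)\leq \E\,V_k(K_x).
\end{equation}

Our reason for doing so is the volume of projection bodies. Its log-concavity was discovered by Lutwak \cite{Lut} and extended to a large class of Minkowski valuations by Berg, Parapatits, Schuster, and Weberndorfer \cite{BPSW}. They name sharp bounds for this volume as a central goal of the subject. The lower bound, Petty's conjecture, has now been proved by Chen, Feng, Li, Xi, and Xu \cite{CFLXX} for $n=3$ and by OpenAI \cite{OA1} for $n\geq4$.

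The upper bound is Schneider's projection problem. In 1982, Schneider \cite{Sch82} conjectured that
\begin{equation}\label{schneider}
V_n(\Pi K)\leq 2^nV_n(K)^{n-1}
\end{equation}
for centrally symmetric $K$. Brannen \cite{Bra} found counterexamples and proposed simplices as the maximizers among all convex bodies. His proposal is correct for $n=3$ \cite{CFLXX} and false for $n\geq9$ \cite{FHLX} (see also \cite{OA2}). For non-sharp bounds in all dimensions see \cite{LYZ}.

For zonoids, the limits of finite sums of segments, no counterexample to (\ref{schneider}) is known. Saroglou \cite{Sar11,Sar15} proved the inequality for zonoids in $\R^3$. Henk \cite{Henk} showed that it is an equality for every sum of $n+1$ segments, so the set of equality cases is large.

For zonotopes, (\ref{schneider}) is equivalent to (\ref{reverse}) for sections of cubes of arbitrary codimension. We prove (\ref{reverse}) in codimension one for all zonoids, and in codimension two for cubes. Two different methods are used. The first writes a determinant as an integral of winding numbers, and it also yields an inequality for projection bodies of arbitrary centrally symmetric bodies. The second compares the two sides of (\ref{schneider}) as polynomials in the lengths of the generators. Neither method gives (\ref{schneider}) for all zonoids.

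\section{Statement of principal results}

Let $K\subseteq\R^n$, $n\geq2$, be a convex body with non-empty interior, and let $h(K,\cdot)$ be its support function. Its projection body is defined by $h(\Pi K,u)=V_{n-1}(K|u^\perp)$, $u\in S^{n-1}$. We write
\[P(K)=\frac{V_n(\Pi K)}{2^nV_n(K)^{n-1}},\]
so that (\ref{schneider}) reads $P(K)\leq1$. For a body of lower dimension, $P$ is computed in its affine hull. The results closest to ours are the following.

\begin{mainthm}\label{known} {\bf (\cite{Sar11,Sar15,Henk})}
If $Z\subseteq\R^3$ is an origin-symmetric zonoid with non-empty interior, then $\Pi\Pi Z\subseteq8V_3(Z)Z$ and $P(Z)\leq1$. If $Z$ is an $n$-dimensional sum of $n+1$ segments, then $P(Z)=1$.
\end{mainthm}

For a proper subspace $E\neq\{0\}$ and $x\in K|E^\perp$, put $K_x=(K-x)\cap E$. The body $\A_EK\subseteq E$ is defined by
\[h(\A_EK,\cdot)=\E\,h(K_x,\cdot),\]
with $x$ uniformly distributed in $K|E^\perp$. It is the fiber body of Billera and Sturmfels \cite{BS}. Our first result bounds all of its intrinsic volumes $V_i$.

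\begin{mainthm}\label{sections}
Let $Z\subseteq\R^n$ be a zonoid with non-empty interior and let $E$ be a subspace of dimension $n-1$. Then, for $1\leq i\leq n-1$,
\[V_i(\A_EZ)\leq\E\,V_i(Z_x).\]
If $i=n-1$ and $Z$ is a parallelotope, then equality holds for every $E$.
\end{mainthm}

The case $n=3$ is equivalent to the inclusion in Theorem \ref{known}. We show in Section 6 that Theorem \ref{sections} fails for centrally symmetric bodies in general, and that (\ref{reverse}) fails for the planar sections of a zonotope in $\R^4$. Nevertheless, (\ref{reverse}) holds in codimension two for cubes. By Proposition \ref{cube} below, this is the content of the first case of the next theorem.

\begin{mainthm}\label{zonotopes}
Let $Z$ be an $n$-dimensional sum of $N$ segments. Then
\[V_n(\Pi Z)\leq2^nV_n(Z)^{n-1}\]
in each of the following cases:
\begin{enumerate}
\item[(a)] $n\geq2$ is arbitrary and $N\leq n+2$;
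\item[(b)] $n=4$ and $N\leq11$;
\item[(c)] $n=5$ and $N\leq9$.
\end{enumerate}
Moreover, in these cases the right side minus the left side is a polynomial with non-negative coefficients in the lengths of the segments.
\end{mainthm}

The functional $P$ is multiplicative on direct sums. Our last result concerns summands whose affine hulls share a direction, and it is not restricted to zonoids.

\begin{mainthm}\label{gluing}
Let $E_1,E_2$ be subspaces of dimensions $n_1,n_2\geq2$ with $E_1+E_2=\R^n$ and $E_1\cap E_2=\R e$, where $e\in S^{n-1}$. Let $K_i\subseteq E_i$ be centrally symmetric convex bodies of dimension $n_i$, and put $\lambda_i=V_{n_i}(K_i)/V_{n_i-1}(K_i|e^\perp)$. Then
\[P(K_1+K_2)\leq P(K_1+\lambda_2[0,e])\,P(K_2+\lambda_1[0,e]).\]
\end{mainthm}

As a consequence, (\ref{schneider}) holds in every dimension for sums of two- and three-dimensional zonoids arranged along a tree (Corollary \ref{tree}).

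\section{Background material on convex bodies}

We use \cite{Sch14} as a general reference. The operator $\Pi$ is continuous in the Hausdorff metric, and $P$ is affinely invariant. A zonotope $Z=\sum_i[0,v_i]\subseteq\R^n$ satisfies
\begin{equation}\label{vol}
V_n(Z)=\sum_{i_1<\dots<i_n}|\det(v_{i_1},\dots,v_{i_n})|
\end{equation}
and
\begin{equation}\label{piz}
h(\Pi Z,u)=\sum_{i_1<\dots<i_{n-1}}|\det(v_{i_1},\dots,v_{i_{n-1}},u)|.
\end{equation}

The area vector of a facet is its outer unit normal multiplied by its area. For a centrally symmetric polytope $K$, choose one facet from each pair of opposite facets, and let $W(K)$ be the sum of the segments $[0,a]$ over their area vectors $a$. By Cauchy's formula, $\Pi K$ is a translate of $2W(K)$. Hence
\begin{equation}\label{pw}
P(K)=V_n(W(K))/V_n(K)^{n-1}.
\end{equation}

If $K$ is origin-symmetric and $\dim E=k$, then $\A_EK$ is origin-symmetric. Fubini's theorem gives, for unit vectors $u\in E$,
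\begin{equation}\label{width}
2h(\A_EK,u)=\frac{V_{n-k+1}(K|(E^\perp+\R u))}{V_{n-k}(K|E^\perp)},\qquad
\E\,V_k(K_x)=\frac{V_n(K)}{V_{n-k}(K|E^\perp)}.
\end{equation}
In particular, both sides of (\ref{reverse}) are continuous on centrally symmetric bodies with non-empty interior.

\begin{prop}\label{cube}
Let $C=[-\frac12,\frac12]^N$ and let $E\subseteq\R^N$ be a subspace of dimension $n$, where $2\leq n<N$. Then
\[P(C|E)=\frac{V_n(\A_EC)}{\E\,V_n(C_x)}.\]
\end{prop}
{\it Proof.} By a theorem of McMullen \cite{McM}, the projections of $C$ onto a subspace and onto its orthogonal complement have the same volume. Put $Z=C|E$ and $v=V_n(Z)$. Applying this theorem to $E$ and to $E\cap u^\perp$ in (\ref{width}), we obtain $\Pi Z=2v\,\A_EC$ and $\E\,V_n(C_x)=1/v$. \done

Every $n$-dimensional sum of $N$ segments is an affine image of such a projection $C|E$. This proves the equivalence stated in the introduction.

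Finally, the \emph{lift zonoid} \cite{KM} of a finitely supported probability measure $\nu$ on $\R^d$ is
\[L(\nu)=\sum_x\nu(\{x\})\,[0,(x,1)]\subseteq\R^d\times\R.\]
If $X_0,\dots,X_d$ are independent with law $\nu$, then (\ref{vol}) gives
\begin{equation}\label{lift}
\Delta(\nu):=V_{d+1}(L(\nu))=\frac1{(d+1)!}\,\E\,|\det(X_1-X_0,\dots,X_d-X_0)|.
\end{equation}

\section{Winding numbers and random determinants}

In this section we bound first absolute moments of determinants by second moments of integers, which can be computed exactly. For $d=1$ this is the classical cut argument for inequalities in $L_1$ (see \cite{DL}). The cocycle that replaces cuts is also familiar, for instance from Gromov's overlap theorem \cite{Gro}.

Let $\nu$ be a probability measure on $\R^d$, $d\geq1$, with finite support $\Omega$, and let $X_j,X_j'$ be independent points with law $\nu$. We write $\one\in L^2(\nu)$ for the constant function and $L^2_0(\nu)$ for its orthogonal complement. Elements of $\Lambda^kL^2(\nu)$ are viewed as alternating $k$-linear forms on the signed measures on $\Omega$, by
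\[(f_1\wedge\dots\wedge f_k)(\rho_1,\dots,\rho_k)=\det\Big(\int f_i\,d\rho_j\Big)_{i,j}.\]
The usual Euclidean norm on $\Lambda^kL^2(\nu)$ is then given by
\begin{equation}\label{norm}
\|\alpha\|^2=\frac1{k!}\,\E\,\alpha(\delta_{X_1},\dots,\delta_{X_k})^2.
\end{equation}
Subtracting the first argument from the others shows that
\begin{equation}\label{cone}
(\one\wedge\alpha)(\delta_{x_0},\dots,\delta_{x_k})=\alpha(\delta_{x_1}-\delta_{x_0},\dots,\delta_{x_k}-\delta_{x_0}).
\end{equation}
Let $\mathbb{Z}_0(\Omega)$ be the group of integer valued measures on $\Omega$ of total mass zero, and put $m(\rho)=\int x\,d\rho(x)$.

\begin{lem}\label{cocycle}
There are forms $\gamma_z\in\Lambda^dL^2_0(\nu)$, depending on $z\in\R^d$ as a compactly supported simple function, with the following properties:
\begin{enumerate}
\item[(a)] For $\rho_1,\dots,\rho_d\in\mathbb{Z}_0(\Omega)$, the number $\gamma_z(\rho_1,\dots,\rho_d)$ is an integer, and
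\[d!\int\gamma_z(\rho_1,\dots,\rho_d)\,dz=\det(m(\rho_1),\dots,m(\rho_d)).\]
\item[(b)] $d!\int\|\gamma_z\|^2\,dz=\Delta(\nu)$.
\end{enumerate}
\end{lem}
{\it Proof.} Put $\gamma_z=0$ if $z$ lies in a proper affine subspace spanned by points of $\Omega$. For all other $z$, define $c_z\in\Lambda^{d+1}L^2(\nu)$ by
\[c_z(\delta_{x_0},\dots,\delta_{x_d})=\begin{cases}\operatorname{sgn}\det(x_1-x_0,\dots,x_d-x_0)&\text{if }z\in\operatorname{conv}\{x_0,\dots,x_d\},\\0&\text{otherwise.}\end{cases}\]
Any points $x_0,\dots,x_{d+1}\in\Omega$ define a piecewise affine map from the boundary of a $(d+1)$-simplex to $\R^d$. The sum
\[\sum_{j=0}^{d+1}(-1)^jc_z(\delta_{x_0},\dots,\widehat{\delta_{x_j}},\dots,\delta_{x_{d+1}})\]
counts the preimages of $z$ with signs. It vanishes because a map from a $d$-sphere to $\R^d$ has degree zero. Thus $\one\wedge c_z=0$. It follows that $c_z=\one\wedge\gamma_z$ for a unique $\gamma_z\in\Lambda^dL^2_0(\nu)$, and $\|\gamma_z\|=\|c_z\|$.

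By (\ref{cone}) and the formula for the volume of a simplex, (a) holds when $\rho_j=\delta_{x_j}-\delta_{x_0}$. For fixed $x_0$ these measures generate $\mathbb{Z}_0(\Omega)$, so (a) follows by multilinearity. Since $c_z$ takes only the values $0,\pm1$ on Dirac measures,
\[d!\int c_z(\delta_{x_0},\dots,\delta_{x_d})^2\,dz=|\det(x_1-x_0,\dots,x_d-x_0)|.\]
Together with (\ref{norm}) and (\ref{lift}), this gives (b). \done

\begin{prop}\label{differences}
We have
\[\E\,|\det(X_1-X_1',\dots,X_d-X_d')|\leq2^d\,d!\,\Delta(\nu).\]
\end{prop}
{\it Proof.} Put $Y_z=\gamma_z(\delta_{X_1}-\delta_{X_1'},\dots,\delta_{X_d}-\delta_{X_d'})$ and expand it into $2^d$ terms. Each term has mean zero in each of its variables, so different terms are orthogonal. By (\ref{norm}), $\E\,Y_z^2=2^dd!\,\|\gamma_z\|^2$. Since $Y_z$ is an integer, $|Y_z|\leq Y_z^2$. By Lemma \ref{cocycle}, the left side of the claim is therefore at most
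\[d!\int\E\,|Y_z|\,dz\leq d!\int\E\,Y_z^2\,dz=2^dd!\,\Delta(\nu).\]
\done

\begin{prop}\label{product}
For $i=1,2$, let $\nu_i$ be a finitely supported probability measure on $\R^{d_i}$ and let $U_i\subseteq\R^{d_i}$ be a zonotope. Then, with $d=d_1+d_2$,
\[V_{d+1}(L(\nu_1\otimes\nu_2)+U_1+U_2)\leq V_{d_1+1}(L(\nu_1)+U_1)\,V_{d_2+1}(L(\nu_2)+U_2).\]
\end{prop}
{\it Proof.} Suppose first that $U_1=U_2=\{0\}$, and put $\nu=\nu_1\otimes\nu_2$. The spaces $\R\one$, $L^2_0(\nu_1)$, and $L^2_0(\nu_2)$ are mutually orthogonal subspaces of $L^2(\nu)$. Let $\gamma^1_y$ and $\gamma^2_z$ be the forms of Lemma \ref{cocycle} for $\nu_1$ and $\nu_2$. Then
\[\alpha_{y,z}=\one\wedge\gamma^1_y\wedge\gamma^2_z\]
has norm $\|\gamma_y^1\|\,\|\gamma_z^2\|$. By (\ref{cone}) and Lemma \ref{cocycle} (a), its values on Dirac measures are signed sums of products of integers. The same lemma and the Laplace expansion give
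\[d_1!\,d_2!\iint\alpha_{y,z}(\delta_{x_0},\dots,\delta_{x_d})\,dy\,dz=\det(x_1-x_0,\dots,x_d-x_0).\]
Using (\ref{lift}), the inequality $|k|\leq k^2$ for integers, and (\ref{norm}), we obtain
\[\Delta(\nu)\leq d_1!\,d_2!\iint\|\alpha_{y,z}\|^2\,dy\,dz=\Delta(\nu_1)\Delta(\nu_2).\]

In general, write $U_i=\sum_{k=1}^{m_i}[0,a_{ik}]$ up to translation, and put
\[\nu_i^\varepsilon=(1-m_i\varepsilon)\nu_i+\varepsilon\sum_k\delta_{a_{ik}/\varepsilon}.\]
As $\varepsilon\to0$, we have $L(\nu_i^\varepsilon)\to L(\nu_i)+U_i$. In $L(\nu_1^\varepsilon\otimes\nu_2^\varepsilon)$, the sum of the segments involving exactly one new atom tends to $U_1+U_2$, and those involving two new atoms have length $O(\varepsilon)$. Thus this zonotope tends to $L(\nu_1\otimes\nu_2)+U_1+U_2$, and the claim follows from the first case. \done

\section{Hlawka's inequality and vector configurations}

We now prepare the proof of Theorem \ref{zonotopes}. The only numerical inequality needed is the following well known one, whose case $m=3$ is Hlawka's inequality.

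\begin{lem}\label{hlawka}
If $c_1,\dots,c_m\in\R$ have sum $s$, then
\[\sum_i|s-c_i|\leq(m-2)|s|+\sum_i|c_i|.\]
\end{lem}
{\it Proof.} We may assume that $s\geq0$. Then $|s-c_i|=s+|c_i|-2\min\{s,c_i^+\}$, and $\sum_i\min\{s,c_i^+\}\geq\min\{s,\sum_ic_i^+\}=s$. \done

Let $V$ be a real vector space of dimension $n\geq2$ with a fixed determinant $[\,\cdot\,]$, and let $\det$ denote the dual determinant on $V^*$. A \emph{configuration} is any list $v_1,\dots,v_N\in V$. We attach a variable $t_i$ to $v_i$ and write $F\preceq G$ if the polynomial $G-F$ has non-negative coefficients. For a function $f$ of $k$-tuples $J$ of vectors, put
\[\int f(J)\,dJ=\frac1{k!}\sum_{i_1,\dots,i_k=1}^Nf(v_{i_1},\dots,v_{i_k})\,t_{i_1}\cdots t_{i_k}.\]
Then $f\leq g$ implies $\int f\preceq\int g$. If $f(J,J')$ is symmetric in the $k$ entries of $J$ and in the $l$ entries of $J'$, then
\begin{equation}\label{split}
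\iint f(J,J')\,dJ\,dJ'=\int\sum_{T=J\sqcup J'}f(J,J')\,dT,
\end{equation}
where the sum runs over the $\binom{k+l}{k}$ splittings of the $(k+l)$-tuple $T$.

From now on $I$, $J$, and $H$ denote tuples of $n$, $n-1$, and $n-2$ vectors, respectively. Define $w_J\in V^*$ by $w_J(x)=[J,x]$. For $y\in V^*$, put
\begin{align*}
D&=\int|[I]|\,dI,& Q&=\frac1{n!}\int|\det(w_{J_1},\dots,w_{J_n})|\,dJ_1\cdots dJ_n,\\
\|y\|&=\int|y(v)|\,dv,& R(y)&=\frac1{(n-1)!}\int|\det(y,w_{J_2},\dots,w_{J_n})|\,dJ_2\cdots dJ_n.
\end{align*}
We consider two properties of a configuration:
\begin{align}
Q&\preceq D^{n-1},\tag{A}\\
R(y)&\preceq D^{n-2}\|y\|\quad\text{for all }y\in V^*.\tag{B}
\end{align}
Since
\begin{equation}\label{euler}
\int R(w_J)\,dJ=nQ\qquad\text{and}\qquad\int\|w_J\|\,dJ=nD,
\end{equation}
(B) implies (A). For $n=2$, both hold with equality. We write
\[(y\wedge y')(a,b)=y(a)y'(b)-y(b)y'(a),\qquad\iota_a(y\wedge y')=y(a)y'-y'(a)y.\]

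\begin{lem}\label{contract}
For every configuration, $y\in V^*$, and $e\in V$,
\[\int\|\iota_e(y\wedge w_J)\|\,dJ\preceq(n-2)\,|y(e)|\,D+\|y\|\int|w_J(e)|\,dJ.\]
\end{lem}
{\it Proof.} Let $I=(x_1,\dots,x_n)$, let $J_i$ be $I$ without $x_i$, and put $c_i=(-1)^{n-i}w_{J_i}(e)y(x_i)$. By Cramer's rule, the $c_i$ have sum $s=[I]\,y(e)$. Moreover,
\[|(y\wedge w_{J_i})(e,x_i)|=|s-c_i|.\]
Apply Lemma \ref{hlawka}, integrate over $I$, and use (\ref{split}). \done

For $n=3$, the next lemma is a coefficientwise form of Saroglou's inclusion in Theorem \ref{known}.

\begin{lem}\label{planes}
If $n\leq3$ or $N\leq n+1$, then for all $a,b\in V$,
\[\frac12\iint|(w_J\wedge w_{J'})(a,b)|\,dJ\,dJ'\preceq D\int|[H,a,b]|\,dH.\]
In particular, every configuration in dimension three has property {\rm (B)}.
\end{lem}
{\it Proof.} For $n=2$ equality holds, since $|(w_v\wedge w_{v'})(a,b)|=|[v,v']\,[a,b]|$.

Let $n=3$ and $y=[\,\cdot\,,a,b]$. Every linear form arises in this way, and $(w\wedge w')(a,b)=\det(y,w,w')$. Hence the claim is (B). Given $x_1,\dots,x_4$, put
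\[c_i=(-1)^i[x_1,\dots,\widehat{x_i},\dots,x_4]\,y(x_i).\]
By Cramer's rule, these numbers have sum zero. The identity
\[(x_1\times x_2)\times(x_3\times x_4)=[x_1,x_3,x_4]\,x_2-[x_2,x_3,x_4]\,x_1\]
shows that, for the three splittings into two pairs, $|\det(y,w_J,w_{J'})|$ equals $|c_1+c_2|$, $|c_1+c_3|$, and $|c_1+c_4|$. By Lemma \ref{hlawka}, applied to $c_2,c_3,c_4$, their sum is at most $\sum_i|c_i|$. Now integrate and use (\ref{split}).

Finally, let $n\geq4$ and $N\leq n+1$. A monomial that occurs on the left comes from two different $(n-1)$-element sets of indices. Their intersection $S$ is the set of indices with exponent two. It has $n-2$ or $n-3$ elements, and the vectors $v_S=(v_i)_{i\in S}$ are independent. Every tuple that contributes to this monomial, on either side, contains all indices in $S$. Pass to $V/\operatorname{span}v_S$, with the determinant $[v_S,\,\cdot\,]$ and the images of the remaining vectors. The two coefficients become corresponding coefficients of the same inequality in dimension two or three. \done

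The following proposition is the induction step. If $e=v_i\neq0$, the \emph{quotient by $v_i$} is the configuration formed by the images of the other $N-1$ vectors in $V/\R e$, with the determinant $[\,\cdot\,,e]$.

\begin{prop}\label{step}
Let $n\geq3$ and $v_i\neq0$.
\begin{enumerate}
\item[(a)] If the quotient by $v_i$ has property {\rm (B)}, then {\rm (A)} and {\rm (B)} hold for the coefficients of all monomials divisible by $t_i^{n-2}$.
\item[(b)] If $N\leq n+2$ and the quotient by $v_i$ has property {\rm (A)}, then {\rm (A)} holds for these coefficients.
\end{enumerate}
\end{prop}
{\it Proof.} Put $e=v_i$ and $t=t_i$. In this proof, all integrals, as well as $D$ and $\|\cdot\|$, refer to the configuration with $v_i$ deleted. A tilde refers to the full configuration and a bar to the quotient. Thus
\[\tilde D=D+t\bar D,\qquad\bar D=\int|w_J(e)|\,dJ.\]
The dual of $V/\R e$ consists of the forms vanishing on $e$, and $w_{(H,e)}=\pm\bar w_H$. For such forms $z_k$, expansion in a basis containing $e$ gives
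\begin{align*}
|\det(y,z_1,\dots,z_{n-1})|&=|y(e)|\,|\overline{\det}(z_1,\dots,z_{n-1})|,\\
|\det(y,y',z_1,\dots,z_{n-2})|&=|\overline{\det}(\iota_e(y\wedge y'),z_1,\dots,z_{n-2})|.
\end{align*}
Any $n$ such forms are dependent. Sorting the terms by the number of tuples that contain the index $i$, we obtain
\begin{align}
\tilde R(y)&=t^{n-1}|y(e)|\,\bar Q+t^{n-2}M(y)+\cdots,\label{expR}\\
\tilde Q&=t^{n-1}\bar D\,\bar Q+\frac{t^{n-2}}2\int M(w_J)\,dJ+\cdots,\label{expQ}
\end{align}
where the dots stand for lower powers of $t$ and
\[M(y)=\int\bar R(\iota_e(y\wedge w_J))\,dJ.\]
These expansions must be compared with $(D+t\bar D)^{n-2}(\|y\|+t|y(e)|)$ and $(D+t\bar D)^{n-1}$, respectively. In both (a) and (b) we have $\bar Q\preceq\bar D^{n-2}$, which settles the coefficients of $t^{n-1}$.

(a) By property (B) of the quotient and Lemma \ref{contract},
\[M(y)\preceq(n-2)\,|y(e)|\,D\bar D^{n-3}+\|y\|\,\bar D^{n-2}.\]
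This is the required bound in (\ref{expR}). Taking $y=w_J$, integrating, and using (\ref{euler}), we get
\begin{equation}\label{second}
\frac12\int M(w_J)\,dJ\preceq(n-1)\,D\bar D^{n-2},
\end{equation}
which is the required bound in (\ref{expQ}).

(b) Fix $H_1,\dots,H_{n-2}$ and choose $b\in V$ such that
\[\overline{\det}(z,\bar w_{H_1},\dots,\bar w_{H_{n-2}})=z(b)\]
for all $z$ vanishing on $e$. The configuration with $v_i$ deleted has at most $n+1$ vectors. Hence Lemma \ref{planes} gives
\[\frac12\iint|(w_J\wedge w_{J'})(e,b)|\,dJ\,dJ'\preceq D\int|\bar w_H(b)|\,dH.\]
Integrate over $H_1,\dots,H_{n-2}$ and divide by $(n-2)!$. The left side becomes $\frac12\int M(w_J)\,dJ$ and the right side becomes $(n-1)D\bar Q$. This again yields (\ref{second}). \done

\section{Proofs of main results}

{\it Proof of Theorem \ref{sections}.} First let $i=n-1=:d$, and identify $E$ with $\R^d\times\{0\}$. By continuity, we may assume that $Z$ is a zonotope with no generator parallel to $E$. Translating $Z$ or rescaling the last coordinate changes neither side. We may therefore assume that $Z=L(\nu)$, where $\nu=\sum_kp_k\delta_{x_k}$ is a probability measure. Then $\E\,V_d(Z_x)=\Delta(\nu)$.

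By (\ref{width}) and (\ref{vol}), the centrally symmetric body $\A_EZ$ has width $\sum_{k<l}p_kp_l|u\cdot(x_k-x_l)|$ in direction $u$. It is thus a translate of
\begin{equation}\label{fiber}
\sum_{k<l}p_kp_l\,[0,x_k-x_l].
\end{equation}
By (\ref{vol}) and Proposition \ref{differences},
\[V_d(\A_EZ)=\frac1{2^dd!}\,\E\,|\det(X_1-X_1',\dots,X_d-X_d')|\leq\Delta(\nu).\]

If $Z$ is a parallelotope, then the $x_k$ are the vertices of a simplex $T$. In this case $d$ of the vectors $x_k-x_l$ have determinant $\pm d!\,V_d(T)$ if the pairs $\{k,l\}$ form a spanning tree, and zero otherwise. Cayley's formula states that
\[\sum_{\text{trees}}\ \prod_{\text{edges }\{k,l\}}p_kp_l=\Big(\sum_kp_k\Big)^{d-1}\prod_kp_k.\]
Hence (\ref{fiber}) has volume $d!\,V_d(T)\prod_kp_k=\Delta(\nu)$. By continuity, equality holds for all parallelotopes.

Now let $i$ be arbitrary and let $F\subseteq E$ be a subspace of dimension $i$. The zonoid $Z|(F+E^\perp)$ has the hyperplane sections $Z_x|F$, and their average is $(\A_EZ)|F$. By the first part,
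\[V_i((\A_EZ)|F)\leq\E\,V_i(Z_x|F).\]
Averaging over $F$ and using Kubota's formula completes the proof. \done

\noindent{\it Proof of Theorem \ref{zonotopes}.} Let $Z=\sum_it_i[0,v_i]$. By (\ref{vol}) and (\ref{piz}), $V_n(Z)=D$ and $V_n(\Pi Z)=2^nQ$. We have to prove property (A). The variable of a zero vector occurs in none of our polynomials, so such vectors can be ignored.

(a) We use induction on $n$, the case $n=2$ being an identity. Let $n\geq3$. The polynomial $Q$ is homogeneous of degree
\[n(n-1)>(n+2)(n-3).\]
Hence each of its monomials is divisible by $t_i^{n-2}$ for some $i$. The quotient by $v_i$ has at most $(n-1)+2$ vectors, so it has property (A) by induction. Now Proposition \ref{step} (b) applies.

(b) A monomial of degree $12$ in at most $11$ variables is divisible by some $t_i^2$. Every quotient has property (B) by Lemma \ref{planes}, so Proposition \ref{step} (a) applies.

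(c) For $n=4$, the polynomial $R(y)$ has degree $9$. The argument for (b) therefore shows that every configuration of at most $8$ vectors in dimension four has property (B). For $n=5$, a monomial of degree $20$ in at most $9$ variables is divisible by some $t_i^3$. Proposition \ref{step} (a) applies once more. \done

\noindent{\it Proof of Theorem \ref{gluing}.} By continuity, we may assume that $K_1$ and $K_2$ are polytopes. The number $\lambda_i$ is the mean length of the chords of $K_i$ parallel to $e$, so the statement is invariant under linear maps. We may thus write $\R^n=\R^{d_1}\times\R^{d_2}\times\R e$ with $E_i=\R^{d_i}\times\R e$, and assume that the bases $B_i=K_i|\R^{d_i}$ have volume one and that $\lambda_1+\lambda_2=1$. Put
\[K=K_1+K_2,\qquad K_1'=K_1+\lambda_2[0,e],\qquad K_2'=K_2+\lambda_1[0,e].\]

Let the upper boundary of $K_i$ be the graph of $f_i:B_i\to\R$, and let $l_i(x)$ be the length of the chord of $K_i$ over $x$. The body $K$ has base $B_1\times B_2$, upper boundary function $f_1(x)+f_2(y)$, and chord length $l_1(x)+l_2(y)$. Since $\int l_i=\lambda_i$, each of $K$, $K_1'$, $K_2'$ has volume one.

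Next we compare area vectors. An upper facet over a cell $C$ on which the boundary function has gradient $g$ has area vector $\operatorname{vol}(C)(-g,1)$. Let $\nu_i$ be the law of $-\nabla f_i$ under Lebesgue measure on $B_i$. Then the upper facets contribute $L(\nu_i)$ to $W(K_i')$ and $L(\nu_1\otimes\nu_2)$ to $W(K)$. The lower facets are opposite to the upper ones.

All other facets are parallel to $e$. If $G$ is a facet of $B_1$, then the facet of $K$ over $G\times B_2$ and the facet of $K_1'$ over $G$ have the same normal and the same area $\int_G(l_1+\lambda_2)$. The analogous statement holds for $B_2$. Consequently, there are zonotopes $U_i\subseteq\R^{d_i}$ such that
\[W(K_i')=L(\nu_i)+U_i,\qquad W(K)=L(\nu_1\otimes\nu_2)+U_1+U_2.\]
The theorem now follows from (\ref{pw}) and Proposition \ref{product}. \done

\begin{cor}\label{tree}
Let $Z_1,\dots,Z_m$ be origin-symmetric zonoids whose linear hulls $E_1,\dots,E_m$ have dimension two or three. Suppose that, for each $k\geq2$, the intersection $E_k\cap(E_1+\dots+E_{k-1})$ is a line contained in some $E_j$ with $j<k$. Then $P(Z_1+\dots+Z_m)\leq1$.
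\end{cor}
{\it Proof.} The case $m=1$ is Theorem \ref{known}, together with the fact that $P=1$ for planar zonoids. For $m\geq2$, apply Theorem \ref{gluing} to $Z_1+\dots+Z_{m-1}$ and $Z_m$. The two added segments can be absorbed into some $Z_j$, $j<m$, and into $Z_m$. The claim follows by induction. \done

We close with two examples which show that neither hypothesis of Theorem \ref{sections} can be dropped.

\medskip
\noindent{\bf Examples:}
\begin{enumerate}
\item[(a)] The sections of a regular octahedron parallel to a facet $T$ are translates of $(1-s)T-sT$, $0\leq s\leq1$. Their mean area is $\frac43V_2(T)$, while their Minkowski average has area $\frac32V_2(T)$.

\item[(b)] Let $E=\{0\}\times\R^2\subseteq\R^4$ and $Z=\sum_{i=1}^6[0,v_i]$, where
\begin{align*}
v_1&=(1,0,0,0),&v_3&=(0,1,0,0),&v_5&=(1,1,1,0),\\
v_2&=(2,0,0,1),&v_4&=(0,2,1,0),&v_6&=(1,1,0,1).
\end{align*}
The vectors $v_1,\dots,v_4$ have determinant $\pm1$, and $v_5=v_1-v_3+v_4$, $v_6=-v_1+v_2+v_3$. By (\ref{vol}), $V_4(Z)=1+6+5=12$ and $V_2(Z|E^\perp)=21$.

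By (\ref{width}) and (\ref{vol}), $21\,\A_EZ$ is a zonotope with one generator for each triple of indices. The triples containing $\{1,2\}$, $\{3,4\}$, or $\{5,6\}$ contribute in total $(0,5)$, $(5,0)$, and $(6,-6)$. The triples $135$, $136$, $145$, $146$, $235$, $236$, $245$, $246$ contribute
\[(1,0),\ (0,1),\ (1,0),\ (-1,2),\ (2,-1),\ (0,1),\ (2,-2),\ (-2,2).\]
After merging parallel segments, the generators are $(7,0)$, $(0,7)$, $(10,-10)$, $(2,-1)$, $(-1,2)$, and the area is $254$. Therefore
\[V_2(\A_EZ)=\frac{254}{441}>\frac{252}{441}=\E\,V_2(Z_x).\]
\end{enumerate}

By Example (b), the remaining cases of (\ref{schneider}) for zonoids cannot be obtained by extending Theorem \ref{sections} to higher codimension.

\begin{thebibliography}{99}
\small
\bibitem{BPSW} A. Berg, L. Parapatits, F.E. Schuster, and M. Weberndorfer, \emph{Log-concavity properties of Minkowski valuations}, with an appendix by S. Alesker, Trans. Amer. Math. Soc. {\bf 370} (2018), 5245--5277.
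\bibitem{BS} L.J. Billera and B. Sturmfels, \emph{Fiber polytopes}, Ann. of Math. {\bf 135} (1992), 527--549.
\bibitem{Bra} N.S. Brannen, \emph{Volumes of projection bodies}, Mathematika {\bf 43} (1996), 255--264.
\bibitem{CFLXX} Chen, Feng, Li, Xi, and Xu, \emph{Petty's conjectured projection inequality in dimension three}, preprint, 2026; results as quoted in \cite{FHLX}.
\bibitem{DL} M. Deza and M. Laurent, \emph{Geometry of cuts and metrics}, Springer, 1997.
\bibitem{FHLX} Y. Feng, S. Hu, W. Liu, and L. Xu, \emph{On the reverse projection inequality}, arXiv:2610.13953.
\bibitem{Gro} M. Gromov, \emph{Singularities, expanders and topology of maps. Part 2}, Geom. Funct. Anal. {\bf 20} (2010), 416--526.
\bibitem{Henk} M. Henk, \emph{Note on projection bodies of zonotopes with $n+1$ generators}, 2025.
\bibitem{KM} G. Koshevoy and K. Mosler, \emph{Lift zonoids, random convex hulls and the variability of random vectors}, Bernoulli {\bf 4} (1998), 377--399.
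\bibitem{Lut} E. Lutwak, \emph{Inequalities for mixed projection bodies}, Trans. Amer. Math. Soc. {\bf 339} (1993), 901--916.
\bibitem{LYZ} E. Lutwak, D. Yang, and G. Zhang, \emph{A new affine invariant for polytopes and Schneider's projection problem}, Trans. Amer. Math. Soc. {\bf 353} (2001), 1767--1779.
\bibitem{McM} P. McMullen, \emph{Volumes of projections of unit cubes}, Bull. London Math. Soc. {\bf 16} (1984), 278--280.
\bibitem{OA1} OpenAI, \emph{Petty's projection-volume conjecture in dimensions at least four}, preprint, 2026, github.com/openai/math.
\bibitem{OA2} OpenAI, \emph{A product counterexample to the simplex maximum for projection-body volume}, preprint, 2026, github.com/openai/math.
\bibitem{Sar11} C. Saroglou, \emph{Volumes of projection bodies of some classes of convex bodies}, Mathematika {\bf 57} (2011), 329--353.
\bibitem{Sar15} C. Saroglou, \emph{On the shape of a convex body with respect to its second projection body}, Adv. in Appl. Math. {\bf 67} (2015), 55--74.
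\bibitem{Sch82} R. Schneider, \emph{Random hyperplanes meeting a convex body}, Z. Wahrsch. Verw. Gebiete {\bf 61} (1982), 379--387.
\bibitem{Sch14} R. Schneider, \emph{Convex bodies: the Brunn--Minkowski theory}, 2nd ed., Cambridge University Press, 2014.
\end{thebibliography}

\end{document}
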